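\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\zah}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\scg}{\mc{TC}}
\newcommand{\flux}{\mc{K}}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\title{Graphs of curves and arcs that model big mapping class groups, without tameness}
\author{Claude}
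\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schaffer-Cohen proved that if an infinite-type surface is tame and its mapping class group has a well-defined, nontrivial quasi-isometry type, then the group is quasi-isometric to a graph of curves exactly when the surface is translatable. We prove this without tameness, and we give the corresponding classification for graphs of arcs between punctures, also without tameness. For arcs with arbitrary endpoints our classification leaves out only the non-tame surfaces with exactly three maximal ends. We also attach an abelian group to a translatable surface, and use it to determine all coarsely bounded big mapping class groups.
\end{abstract}

\section{Introduction}

Throughout, $\Sigma$ is a connected, oriented surface of infinite type without boundary, $E$ is its space of ends, and $G=\MCG(\Sigma)$ is its group of orientation-preserving homeomorphisms up to isotopy. This is a Polish group, and Rosendal's theory of \emph{coarsely bounded} (CB) sets \cite{rosendal} applies to it. We call $G$ \emph{CB generated} if it has a CB identity neighborhood and a CB generating set. In that case $G$ has a well-defined quasi-isometry type, and one would like to realize it by a graph built from the surface.

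\begin{defn}
An \emph{arc} is a properly embedded line in $\Sigma$, up to ambient isotopy. Its two tails converge to ends, called its \emph{endpoints}, and it is a \emph{loop} if they coincide. A \emph{graph of curves} (or \emph{of arcs}) is a connected simplicial graph whose vertices are isotopy classes of simple closed curves (or arcs), and whose vertex set and edge relation are preserved by $G$. It is a \emph{model} for $G$ if the orbit map is a quasi-isometry.
\end{defn}

Schaffer-Cohen \cite[Theorem 5.3]{sc} determined when a graph of curves can be a model, assuming that $E$ is \emph{tame} in the sense of Mann and Rafi \cite{mr}. His answer involves the \emph{translatable} surfaces, which are those obtained by gluing copies of one surface in a bi-infinite chain. Tameness is a real restriction: Jim\'enez Rolland and Morales \cite{jm} found a non-tame surface for which $G$ is CB generated but not CB, and Example \ref{ex_two} gives a translatable one. Our first result removes it.

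\begin{named}{Theorem \ref{curves}}
Suppose that $G$ is CB generated but not CB. The following are equivalent.
\begin{enumerate}
\item Some graph of curves is a model for $G$.
\item $\Sigma$ is translatable.
\item $\Sigma$ has no nondisplaceable finite-type subsurface.
\end{enumerate}
\end{named}

A tame translatable surface always has a CB generated mapping class group \cite[Theorem 4.9]{sc}. This fails without tameness (Example \ref{ex_one}). To say exactly when it holds, we define the \emph{flux group} $\flux(\Sigma)$ of a translatable surface that is not self-similar. It is the Grothendieck group of the monoid of subsurfaces lying between the two ends of the chain, and Theorem \ref{flux} uses it to build an explicit model. The outcome is a statement with no hypothesis on $\Sigma$.

\begin{named}{Corollary \ref{all}}
The group $G$ is CB if and only if $\Sigma$ is self-similar, or is translatable with finite flux group. It is CB generated and modeled by a graph of curves if and only if $\Sigma$ is self-similar, or is translatable with finitely generated flux group.
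\end{named}

The first assertion replaces the classification of CB mapping class groups in \cite[Theorem 1.7]{mr}, which assumes that $E$ is tame or countable. The case of a unique maximal end was treated without tameness in \cite{jm}.

For arcs, Schaffer-Cohen proved that Bavard's loop graph \cite{bavard} is a model for the plane minus a Cantor set \cite[Theorem 6.5]{sc}, and left the classification open. We first settle it for arcs between punctures, on which $G$ acts continuously.

\begin{named}{Theorem \ref{punctures}}
Suppose that $G$ is CB generated but not CB. The following are equivalent.
\begin{enumerate}
\item Some graph of arcs whose endpoints are punctures is a model for $G$.
\item $\Sigma$ is obtained by removing one point from a translatable or self-similar surface.
\item $\Sigma$ has a puncture $p$ such that $\Sigma\cup\{p\}$ has no nondisplaceable finite-type subsurface.
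\end{enumerate}
\end{named}

Arcs with other endpoints appear in the ray graph \cite{bavard}, the omnipresent arc graph \cite{fgm} and the grand arc graph \cite{grand}. The action need not be continuous, but the orbit map can still be a quasi-isometry. Two classes of surfaces arise (Definition \ref{shapes}). Roughly, a \emph{dumbbell} is glued from two self-similar halves, where everything that accumulates in the second half also accumulates in the first. A \emph{triad} has three self-similar legs, and everything that accumulates in one leg also accumulates in another.

\begin{named}{Theorem \ref{arcs}}
Suppose that $G$ is CB generated but not CB.
\begin{enumerate}
\item If the number of maximal ends is not three, then some graph of arcs is a model for $G$ if and only if $\Sigma$ is a dumbbell.
\item If there are exactly three maximal ends and some graph of arcs is a model for $G$, then $\Sigma$ is a triad with a saturated maximal end. The converse holds if $E$ is tame.
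\end{enumerate}
\end{named}

The converse in part 2 is the only place where we assume tameness. Without it we have a necessary condition and a sufficient condition (Proposition \ref{triad}), but not an exact criterion.

Other models have been found since \cite{sc}. Kopreski and Shaji \cite{ks}, building on \cite{bdhl}, give one for every CB generated $G$, whose vertices are finite collections of possibly intersecting arcs and curves. Bar-Natan and Verberne \cite{bv} use a graph of pairs of pants, with an auxiliary graph of arcs and loops, to show that their broom, brush and tripod surfaces have hyperbolic mapping class groups. Those surfaces are stable and have no essential shifts. Dumbbells and triads are of a similar shape, but need not have either property.

Our method is to avoid decomposing $E$ into stable neighborhoods, and to compute instead in the monoid of homeomorphism types of subsurfaces. The analogous monoid of Boolean algebras, and the back-and-forth argument we use in it, are classical \cite{ketonen}. Our obstruction to boundedness is the subsurface projection argument of Mann and Rafi, phrased with the peripheral subsurfaces of Bar-Natan, Qing and Rafi \cite{bqr}. The flux map generalizes the integer-valued homomorphisms of \cite{apv,mr}, and our proofs that stabilizers are bounded develop those of \cite{sc}.

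Section \ref{prelim} sets up the monoid, and Section \ref{periph_sec} studies peripheral subsurfaces. Section \ref{trans_sec} proves Theorem \ref{curves}, and Section \ref{graph_sec} treats the flux group. Sections \ref{punct_sec} and \ref{arc_sec} prove Theorems \ref{punctures} and \ref{arcs}.

\section{Preliminaries}\label{prelim}

Homeomorphisms preserve orientation, and an \emph{image} of a subset of $\Sigma$ means its image under a homeomorphism of $\Sigma$. For closed $Y\subseteq\Sigma$, let $G_Y$ be the group of mapping classes with a representative supported in $Y$, and let $V_Y$ be the group of those with a representative fixing $Y$ pointwise. The groups $V_K$, for compact subsurfaces $K$, are open and form a neighborhood basis of the identity.

\subsection{Coarse boundedness}

The following may be taken as the definition of a CB set.

\begin{fact}[{\cite[Chapter 2]{rosendal}}]\label{cb}
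A subset $A$ of a Polish group is CB if and only if for every identity neighborhood $V$ there are a finite set $F$ and an integer $k$ with $A\subseteq(FV)^k$.
\end{fact}

Thus finite unions, products and inverses of CB sets are CB, as are their images under continuous homomorphisms. If $G$ is generated by a CB set, then it is generated by any open subgroup together with finitely many elements. If $G$ is CB generated, we give it the word metric of a symmetric CB generating set that contains an identity neighborhood. The bounded sets are then exactly the CB sets, so any two such metrics are bi-Lipschitz.

\begin{lemma}\label{stab}
Suppose that $G$ is CB generated. A curve or arc $v$ is a vertex of some model if and only if its stabilizer $H$ is CB.
\end{lemma}
\begin{proof}
In a model, $H$ is the preimage of a vertex, so it is bounded. Conversely, let $H$ be CB and let $A$ be a generating set as above. Then $HAH$ is another such set. Take $Gv$ as the vertex set, and join $gv$ to $gav$ whenever $a\in HAH$ and these vertices differ. The distance from $v$ to $gv$ is within $1$ of the length of $g$ with respect to $HAH$.
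\end{proof}

\subsection{Pieces and their types}

A \emph{piece} is a closed, connected subsurface $Z$ whose boundary is one circle; disks and once-punctured disks are allowed. The closure $Z^c$ of its complement is also a piece. Let $E(Z)$ be its clopen set of ends. We say that $Z$ is a \emph{neighborhood} of an end $x$ if $x\in E(Z)$, and that $Z$ \emph{avoids} $x$ otherwise. The \emph{type} $[Z]$ is the homeomorphism class of $Z$.

\begin{fact}[Ker\'ekj\'art\'o, Richards \cite{richards}]
A connected oriented surface with compact boundary is determined by its genus, its number of boundary circles, and its space of ends with the subset of nonplanar ends. Given the same genus and number of boundary circles, every homeomorphism of these pairs of spaces is induced by a homeomorphism of the surfaces.
\end{fact}

Types form a commutative monoid under boundary connected sum, with the disk as $0$. Write $a\le b$ if $b=a+c$ for some type $c$. A \emph{handle} is a one-holed torus, and $\tau$ is its type. For clopen $B\subseteq E$, let $[B]$ be the type with end space $B$ and genus zero or infinity. Then $[Z]=[E(Z)]+n\tau$ for some $n\ge0$. A \emph{ring} is a surface with two boundary circles, and its type is that of the piece obtained by capping one of them.

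We use these standard consequences of the classification without further comment.
\begin{itemize}
\item If $[Z]=[Z']$ and $[Z^c]=[(Z')^c]$, then $Z'$ is an image of $Z$.
\item Finitely many disjoint pieces in a connected open set $D$ lie in a piece in $D$ whose type is the sum of theirs. Two disjoint pieces in $D$ of the same type are exchanged by a homeomorphism supported in $D$ that fixes all other ends.
\item A piece $Z$ contains a piece of type $a$ if and only if $a\le[Z]$. Each clopen $B\subseteq E(Z)$ is the end set of a piece of type $[B]$ in $Z$.
\item A ring of type $a+b$ can be cut into rings of types $a$ and $b$, in either order.
\item If $a\le b+c$, then $a=a'+a''$ with $a'\le b$ and $a''\le c$.
\end{itemize}

\begin{defn}
For an end $x$, let $I(x)$ be the set of types $a$ such that every neighborhood of $x$ contains a piece of type $a$ avoiding $x$. A neighborhood $U$ of $x$ is an \emph{$x$-cone} if every piece in $U$ that avoids $x$ has type in $I(x)$.
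\end{defn}

The set $I(x)$ is closed under sums and under passing to smaller types. A neighborhood of $x$ inside an $x$-cone is again an $x$-cone. At a puncture, $I(x)=\{0\}$ and the cones are once-punctured disks. Cones are a version of the stable neighborhoods of \cite{mr}, and the next lemma should be compared with Lemmas 4.17 and 4.18 there.

Write $\langle a_1,a_2,\dots\rangle$ for the surface obtained by stacking rings of types $a_1,a_2,\dots$, and call the end to which they converge its \emph{apex}. Every neighborhood of $x$ has this form with apex $x$. Splitting terms into consecutive summands, or merging finite blocks of consecutive terms, changes neither the surface nor its apex.

\begin{lemma}\label{cones}
\begin{enumerate}
\item If $Z$ is a neighborhood of $x$ and $a\in I(x)$, then $[Z]+a=[Z]$, by a homeomorphism that fixes $x$.
\item If $I(x)=I(x')$, then any $x$-cone is homeomorphic to any $x'$-cone by a map taking $x$ to $x'$. Here the two ends may belong to different surfaces.
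\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, write $Z=\langle a+b_1,a+b_2,\dots\rangle$. Then
\[ Z\cong\langle b_1+a,\,b_2+a,\dots\rangle,\qquad \langle a,\,b_1+a,\,b_2+a,\dots\rangle\cong\langle a+b_1,\,a+b_2,\dots\rangle. \]

For the second, write the cones as $\langle a_1,a_2,\dots\rangle$ and $\langle b_1,b_2,\dots\rangle$. All terms lie in $I(x)$. In either sequence, each element of $I(x)$ is bounded above by a sum of consecutive terms starting at any prescribed index. Put $c_1=a_1$. Choose $k\ge1$ with $b_1+\dots+b_k=c_1+c_2$ for some $c_2$, which lies in $I(x)$. Choose $l\ge2$ with $a_2+\dots+a_l=c_2+c_3$, and continue alternately. Both cones are homeomorphic to $\langle c_1,c_2,\dots\rangle$.
\end{proof}

\subsection{Maximal ends}

The preorder of Mann and Rafi is given by $y\preccurlyeq x$ if $x\in\overline{Gy}$. A \emph{minimal set} is a minimal nonempty closed $G$-invariant subset of $E$, and the \emph{maximal ends} are the points of minimal sets. By compactness, every nonempty closed invariant set contains a minimal set. A minimal set is either a finite orbit or has no isolated points.

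\begin{lemma}\label{orbits}
The set $I(e)$ is the same for all $e$ in a given minimal set. If $[Z]\in I(e)$ and $v\in E(Z)$, then $e$ is an accumulation point of $Gv$. In particular, if $v$ is maximal, then its minimal set is infinite and contains $e$.
\end{lemma}
\begin{proof}
The first claim is clear for a finite orbit. If $e,e'$ lie in an infinite minimal set, then every neighborhood of $e'$ contains a neighborhood of some $ge$ that avoids $e'$. So $I(e)\subseteq I(e')$.

For the second claim, every neighborhood of $e$ contains a copy of $Z$ avoiding $e$. The end of this copy corresponding to $v$ lies in $Gv$, because two distinct ends with homeomorphic pointed neighborhoods can be exchanged.
\end{proof}

We call $\Sigma$ \emph{self-similar} if it has an end $e$ such that every piece avoiding $e$ has type in $I(e)$. The genus is then zero or infinite. Moreover the complement of an open disk is an $e$-cone, so by Lemma \ref{cones} it is homeomorphic to every neighborhood of $e$. Hence $E$ is self-similar in the sense of \cite{mr}, and the following applies.

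\begin{fact}[{\cite[Proposition 3.1]{mr}}]\label{selfsim}
If $\Sigma$ is self-similar, then $G$ is CB.
\end{fact}

A clopen neighborhood $B\subseteq E$ of an end is \emph{stable} if every smaller one contains a clopen copy of $B$, respecting nonplanar ends. The space $E$ is \emph{tame} if every maximal end, and every immediate predecessor of a maximal end, has a stable neighborhood.

\section{Peripheral pieces}\label{periph_sec}

A compact set is \emph{nondisplaceable} if it meets all of its images. Such a set exists if and only if $\Sigma$ has a nondisplaceable finite-type subsurface: enlarge the subsurface and remove small neighborhoods of its punctures.

\begin{defn}[following \cite{bqr}]
A closed set $Y\subseteq\Sigma$ is \emph{peripheral} if every compact set is disjoint from some image of $Y$.
\end{defn}

\begin{lemma}\label{basic}
Let $Z$ be a peripheral piece.
\begin{enumerate}
\item The group $G_Z$ is CB.
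\item $Z^c$ contains an image of every compact set. So $Z^c$ has infinite type, and it has infinite genus or infinitely many punctures if $\Sigma$ does.
\item If $Z^c$ is also peripheral, then $\Sigma$ has no nondisplaceable set.
\item $E(Z)$ contains no minimal set with more than one point.
\end{enumerate}
\end{lemma}
\begin{proof}
If $f(Z)\cap K=\emptyset$, then $G_Z\subseteq f^{-1}V_Kf$ and $f^{-1}(K)\subseteq Z^c$. This gives 1 and 2. For 3, move $K$ into $Z^c$ and then move $Z^c$ off $K$. For 4, every image of $Z$ would contain the minimal set, and so would meet a fixed curve separating two of its points.
\end{proof}

Call a compact connected subsurface $W$ \emph{admissible} if no boundary curve bounds a disk, and $W$ has positive genus, or has at least four boundary curves, or is an annulus whose core does not bound a once-punctured disk.

\begin{fact}[{\cite{mm1,mm2}; see also \cite[Section 2]{mr}}]
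For admissible $W$, subsurface projection assigns to each curve $\alpha$ crossing $W$ essentially a nonempty subset $\pi_W(\alpha)$ of the curve graph of $W$, equivariantly. The diameter of $\pi_W(\alpha)\cup\pi_W(\beta)$ is bounded in terms of $i(\alpha,\beta)$ alone. Some element of $G_W$, a pseudo-Anosov map or a Dehn twist, has unbounded orbits in this curve graph.
\end{fact}

The proof of the next lemma is that of \cite[Theorem 1.9]{mr}.

\begin{lemma}\label{projection}
If $W$ is admissible and $G_W$ is CB, then $W$ is peripheral.
\end{lemma}
\begin{proof}
Suppose that every image of $W$ meets a compact set $K$. Let $\mu$ be a finite set of curves filling a connected compact subsurface that contains $K$. No image $R$ of $W$ can be isotoped off $K$, so $\pi_R(\mu)\ne\emptyset$. Put
\[ \lambda(g)=\sup_R\,\diam\big(\pi_R(\mu)\cup\pi_R(g\mu)\big), \]
the supremum being over all images $R$ of $W$. It is finite, because it is controlled by intersection numbers among the curves of $\mu\cup g\mu$. Equivariance and the triangle inequality give $\lambda(gh)\le\lambda(g)+\lambda(h)$, and $\lambda$ is constant on the open stabilizer of $\mu$. By Fact \ref{cb}, $\lambda$ is bounded on CB sets. But it is unbounded on $G_W$.
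\end{proof}

\begin{lemma}\label{piece_cb}
Suppose that $\Sigma$ has a nondisplaceable set. Then every piece $Z$ with $G_Z$ CB is peripheral. In particular, if $G$ has a CB identity neighborhood, then every end has a peripheral neighborhood.
\end{lemma}
\begin{proof}
Let $W$ be an admissible nondisplaceable subsurface. By Lemma \ref{projection}, $Z$ contains no image of $W$, so $Z^c$ is neither a disk nor a once-punctured disk. If $Z$ is one of these, it is peripheral. Otherwise a collar of $\partial Z$ is admissible, so $\partial Z$ is peripheral. Given a connected compact $K\supseteq W$, choose $f$ with $f(\partial Z)\cap K=\emptyset$. Since $K$ cannot lie in $f(Z)$, it is disjoint from $f(Z)$.

For the last claim, choose $K$ with $V_K$ CB and take a neighborhood disjoint from $K$.
\end{proof}

For a connected closed set $Y$, let $\mc A(Y)$ be the set of ends all of whose neighborhoods contain an image of $Y$. This set is closed and $G$-invariant. It is nonempty if $Y$ is peripheral. Otherwise $E$ would be covered by finitely many pieces containing no image of $Y$, and every image would meet the compact set consisting of their boundaries and the complement of their union.

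\begin{lemma}\label{anchor}
Let $Y_1\subseteq Y_2\subseteq\dots$ be peripheral pieces. There is a maximal end $e$ for which one of the following holds.
\begin{itemize}
\item[(a)] $[Y_n]\in I(e)$ for all $n$.
\item[(b)] The orbit of $e$ is finite. For all large $n$, the piece $Y_n$ is an $e$-cone and $a\le[Y_n^c]$ for every $a\in I(e)$.
\end{itemize}
In both cases, every piece in $Y_n$ that avoids $e$ has type in $I(e)$. Suppose also that some $E(Y_n)$ contains a maximal end $v$. If the minimal set of $v$ is infinite, then it contains $e$ and (a) holds. If it is finite, then $v=e$ and (b) holds.
\end{lemma}
\begin{proof}
Choose a minimal set $C\subseteq\bigcap_n\mc A(Y_n)$ and a point $e\in C$. If $C$ is infinite, each neighborhood of $e$ contains a neighborhood of another point of $C$ that avoids $e$, and (a) follows. If $C$ is finite and all $Y_n$ avoid it, then so do their images, and again (a) holds.

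In the remaining case we may take $e\in E(Y_n)$ for all large $n$. Let $N$ be a neighborhood of $e$ avoiding the rest of $C$, and choose $f$ with $f(Y_n)\subseteq N$. Then $f(e)=e$. As $N$ is arbitrarily small, $Y_n$ is an $e$-cone. Given $a\in I(e)$, take $N$ disjoint from a piece of type $a$. That piece lies in $f(Y_n^c)$, so $a\le[Y_n^c]$.

The statements about $v$ follow from Lemma \ref{orbits}, applied to a small neighborhood of $v$ in $Y_n$.
\end{proof}

We fix such an end $e$ and call it the \emph{anchor} of the sequence. The anchor of a single peripheral piece is that of the constant sequence.

\section{Translations without tameness}\label{trans_sec}

We call $\Sigma$ \emph{translatable} if it is homeomorphic to a chain $S^{\natural\zah}$ of copies of a ring $S$, indexed by $\zah$. By \cite[Proposition 3.5]{sc}, this agrees with the original dynamical definition. The shift of the chain is called a \emph{translation}. Its powers displace every compact set.

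The following dichotomy is essentially known \cite[Sections 2 and 4]{mr}. We prove it in the form that we need.

\begin{prop}\label{dichotomy}
Suppose that $\Sigma$ has no nondisplaceable set and is not self-similar. Then it has exactly two maximal ends $e_+$ and $e_-$, and both $I(e_+)$ and $I(e_-)$ equal the set $M$ of types of pieces avoiding $e_+$ and $e_-$.
\end{prop}
\begin{proof}
Every compact set is peripheral. Exhaust $\Sigma$ by connected compact sets $K_n$, and choose a maximal end $e\in\bigcap_n\mc A(K_n)$. Let $N_1\supseteq N_2\supseteq\dots$ be a neighborhood basis of $e$. Each $N_n$ contains an image of every compact set, so $Y_n=N_n^c$ is peripheral. Let $e'$ be the anchor of $(Y_n)$. Every piece avoiding $e$ lies in some $Y_n$.

Suppose that alternative (a) of Lemma \ref{anchor} holds. If $e'\neq e$, then $e'$ is an end of some $Y_n$, so its minimal set is infinite. By Lemma \ref{basic}(4) that set contains $e$. Hence $I(e')=I(e)$ in any case, and $\Sigma$ is self-similar, contrary to assumption.

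So (b) holds. Then $e'\ne e$, there are no other maximal ends, and $M\subseteq I(e')$. If $a\in I(e')$, then $2a\le[N_n]$ for all large $n$, and one of two disjoint pieces of type $a$ in $N_n$ avoids $e$. Thus $I(e')\subseteq I(e)$. Clearly $I(e)\subseteq M$.
\end{proof}

In this situation $M\neq\{0\}$, since $\Sigma$ has infinite type. A curve $\alpha$ separating $e_+$ from $e_-$ bounds an $e_+$-cone $\alpha_+$ and an $e_-$-cone $\alpha_-$. By Lemma \ref{cones}, $G$ is transitive on such curves.

\begin{prop}\label{translatable}
If $\Sigma$ has no nondisplaceable set and $G$ is generated by a CB set, then $\Sigma$ is self-similar or translatable.
\end{prop}
\begin{proof}
Assume that $\Sigma$ is not self-similar, and fix a curve $\alpha$ separating $e_+$ from $e_-$. For $g\in G$, let $\Delta(g)$ be the symmetric difference of $E(\alpha_+)$ and $E((g\alpha)_+)$. It is a clopen set containing neither $e_+$ nor $e_-$. Whether $g$ fixes or exchanges these two ends, we have
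\[ \Delta(gh)\subseteq\Delta(g)\cup g\Delta(h). \]
The group $G$ is generated by the open stabilizer of $\alpha$, on which $\Delta$ is empty, and a finite symmetric set $F$. So every $\Delta(g)$ is covered by finitely many images of $B=\bigcup_{f\in F}\Delta(f)$.

Any clopen set $B'$ containing neither $e_+$ nor $e_-$ lies in $\Delta(g)\cup\Delta(g')$, where $g\alpha$ is close to $e_+$ and $g'\alpha$ is close to $e_-$. Hence $[B']\le n[B]$ for some $n$. Put $u=[B]+\tau$ if $\Sigma$ has positive genus, and $u=[B]$ otherwise. Then
\begin{equation}\label{unit}
M=\{a : a\le nu\text{ for some }n\}.
\end{equation}
Therefore $\langle u,u,\dots\rangle$ is a cone whose apex $x$ has $I(x)=M$. By Lemma \ref{cones} it is homeomorphic to both $\alpha_+$ and $\alpha_-$. So $\Sigma\cong S^{\natural\zah}$ for a ring $S$ of type $u$.
\end{proof}

\begin{theorem}\label{curves}
Suppose that $G$ is CB generated but not CB. The following are equivalent.
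\begin{enumerate}
\item Some graph of curves is a model for $G$.
\item $\Sigma$ is translatable.
\item $\Sigma$ has no nondisplaceable finite-type subsurface.
\end{enumerate}
\end{theorem}
\begin{proof}
$3\implies2$: Combine Proposition \ref{translatable} with Fact \ref{selfsim}.

$2\implies1$: Let $\alpha$ be one of the gluing curves of the chain. Powers of the translation show that both of its sides $Z$ and $Z^c$ are peripheral. The group $G_ZG_{Z^c}$ is therefore CB, and it has index at most two in the stabilizer of $\alpha$. (This is \cite[Corollary 3.9]{sc}.) Now apply Lemma \ref{stab}.

$1\implies3$: Suppose that $\alpha$ has CB stabilizer and that $W$ is an admissible nondisplaceable subsurface. If $\alpha$ separates, both sides are peripheral by Lemma \ref{piece_cb}, contradicting Lemma \ref{basic}(3).

Suppose that $\alpha$ does not separate. If the genus is finite, every image of $\alpha$ meets a fixed compact subsurface of full genus. Then Lemma \ref{projection} shows that the twists about $\alpha$ form an unbounded group. If the genus is infinite, all nonseparating curves are images of $\alpha$, and one of them misses $W$. Thus some image $W'$ of $W$ misses $\alpha$. The group $G_{W'}$ stabilizes $\alpha$ and is not CB, by Lemma \ref{projection}. Both cases are contradictions.
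\end{proof}

\section{The translatable curve graph}\label{graph_sec}

Let $\Sigma=S^{\natural\zah}$ be translatable and not self-similar, and let $u$ be the type of $S$. Proposition \ref{dichotomy} applies. The ends $e_\pm$ are the two ends of the chain, since no other end has a finite orbit under the translation. In particular \eqref{unit} holds.

\begin{defn}
The \emph{flux group} $\flux(\Sigma)$ is the Grothendieck group of $M$. It consists of the formal differences of elements of $M$, and $a,b\in M$ are equal in it if and only if $a+c=b+c$ for some $c\in M$.
\end{defn}

For $\mc S\subseteq M$, let $\scg(\Sigma,\mc S)$ be the graph, introduced in \cite{sc}, whose vertices are the curves separating $e_+$ from $e_-$, with two of them adjacent if they bound a ring with type in $\mc S$.

\begin{theorem}\label{flux}
Let $\Sigma$ be translatable and not self-similar.
\begin{enumerate}
\item $G$ is CB generated if and only if $\flux(\Sigma)$ is finitely generated. In that case $\scg(\Sigma,\mc S)$ is a model for every finite $\mc S\subseteq M$ that contains $u$ and generates $\flux(\Sigma)$.
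\item $G$ is CB if and only if $\flux(\Sigma)$ is finite.
\end{enumerate}
\end{theorem}
\begin{proof}
All curves in this proof separate $e_+$ from $e_-$. For $\gamma\subseteq\alpha_+$, let $[\alpha,\gamma]$ be the type of the ring between $\alpha$ and $\gamma$. Every curve bounds a ring of any given type in $M$, on either side. Fix $\alpha$. Its stabilizer $H$ is open, and it is CB as in the proof of Theorem \ref{curves}.

Define $\delta(\beta,\beta')=[\beta,\gamma]-[\beta',\gamma]\in\flux(\Sigma)$ for $\gamma$ close to $e_+$. This does not depend on $\gamma$ or on the representatives of $\beta$ and $\beta'$. It also equals $[\gamma',\beta']-[\gamma',\beta]$ for $\gamma'$ close to $e_-$. So $\delta(g\beta,g\beta')=\pm\delta(\beta,\beta')$, according to whether $g$ fixes or exchanges $e_\pm$. The map $\psi(g)=\delta(\alpha,g\alpha)$ therefore satisfies
\[ \psi(gh)=\psi(g)\pm\psi(h). \]
It vanishes on $H$, and it is onto because $G$ is transitive on the curves. If $G$ is generated by $H$ and a finite set $F$, then $\psi(F)$ generates $\flux(\Sigma)$. If $G=(FH)^k$, then $\flux(\Sigma)$ is finite. This proves both ``only if'' statements.

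Now let $\mc S$ be as in part 1. To prove that the graph is connected, it suffices to join $\beta$ to $\gamma$ whenever $\gamma\subseteq\beta_+$. Put $a=[\beta,\gamma]$. There are sums $s,s'$ of elements of $\mc S$, and $c\in M$, with $a+s+c=s'+c$. By \eqref{unit} we may take $c=nu$. Choose $\gamma'$ with $[\gamma,\gamma']=s+nu$. Then $[\beta,\gamma']=s'+nu$. Both rings can be cut into rings with types in $\mc S$, which joins $\beta$ and $\gamma$ to $\gamma'$.

By Lemma \ref{cones}, $H$ is transitive on the curves that bound a ring of a given type on a given side of $\alpha$. So $A=\{g: d(\alpha,g\alpha)\le1\}$ is a finite union of double cosets of $H$. It is thus a symmetric CB identity neighborhood. Since the graph is connected and vertex-transitive, $A$ generates $G$, and the length of $g$ is within $1$ of $d(\alpha,g\alpha)$. This proves part 1.

Finally let $\flux(\Sigma)$ be finite. Then $u$ has finite order in it, so $(n+k)u=ku$ for some $n,k\ge1$. The type $w=nku$ satisfies $2w=w$. Hence every $c\in M$ has $c\le w$. If $a+w$ and $b+w$ are equal in $\flux(\Sigma)$, then $a+w+c=b+w+c$ for some $c$, and adding a type $c'$ with $c+c'=w$ gives $a+w=b+w$. So $M+w$ is finite, and we may take $\mc S=\{u\}\cup(M+w)$. Any two curves are adjacent to a common curve close to $e_+$. The model is bounded, so $G$ is CB.
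\end{proof}

\begin{cor}\label{all}
For any infinite-type $\Sigma$, the group $G$ is CB if and only if $\Sigma$ is self-similar, or is translatable with finite flux group. It is CB generated and modeled by a graph of curves if and only if $\Sigma$ is self-similar, or is translatable with finitely generated flux group.
\end{cor}
\begin{proof}
If $G$ is CB, then $\Sigma$ has no nondisplaceable set by Lemma \ref{projection}, so Proposition \ref{translatable} applies. In that case the curve graph, which has diameter $2$, is a model. The rest follows from Fact \ref{selfsim} and Theorems \ref{curves} and \ref{flux}.
\end{proof}

\subsection{Two non-tame examples}

For $n\ge1$, let $t_n$ be the type with end space $\omega^n+1$ in which only the point of top rank is nonplanar. Let $P=\langle t_1,t_2,\dots\rangle$, with apex $p$. Let $Q$, with apex $q$, be obtained in the same way from a sequence in which each $t_n$ occurs infinitely often. In both examples below, $e_\pm$ are the only two points of rank $2$ in the space of nonplanar ends. They have finite orbits, so $\Sigma$ is not self-similar by Lemma \ref{orbits}.

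\begin{example}\label{ex_one}
Take $u=P$. Counting the ends that are locally homeomorphic to the nonplanar end of $t_n$ gives a homomorphism $\flux(\Sigma)\to\zah$. It is $1$ on $t_n$ and $0$ on the other $t_m$. So $\flux(\Sigma)$ has infinite rank, and $G$ is not CB generated.
\end{example}

\begin{example}\label{ex_two}
Take $u=P+Q$. Elements of $I(q)$ vanish in $\flux(\Sigma)$ by Lemma \ref{cones}. Whenever $P$ or $Q$ is written as a sum of two types, the summand without the apex lies in $I(q)$. So $P$ and $Q$ generate $\flux(\Sigma)$, and counting copies of $p$ and $q$ shows that $\flux(\Sigma)\cong\zah^2$. Thus $G$ is CB generated, is not CB, and is modeled by a graph of curves.

The end $p$ is an immediate predecessor of $e_\pm$. Each of its neighborhoods contains the nonplanar end of some $t_n$, while a smaller one contains no end of that kind. So $p$ has no stable neighborhood, and $E$ is not tame.
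\end{example}

\section{Graphs of arcs between punctures}\label{punct_sec}

Suppose that an arc $\ell$ separates $\Sigma$ into closed sides $D_1$ and $D_2$. A homeomorphism preserving both sides preserves the orientation of $\ell$, so it can be isotoped to fix $\ell$ pointwise. Hence $G_{D_1}G_{D_2}$ has index at most two in the stabilizer of $\ell$.

Suppose also that $D_1$ consists of a piece $Z$ with a half-strip attached along its boundary. Then $G_{D_1}=G_Z$. Indeed, $D_1$ is a copy of $Z$ with one boundary point removed, and a homeomorphism fixing the boundary can be isotoped to fix a collar.

\begin{theorem}\label{punctures}
Suppose that $G$ is CB generated but not CB. The following are equivalent.
\begin{enumerate}
\item Some graph of arcs whose endpoints are punctures is a model for $G$.
\item $\Sigma$ is obtained by removing one point from a translatable or self-similar surface.
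\item $\Sigma$ has a puncture $p$ such that $\Sigma\cup\{p\}$ has no nondisplaceable finite-type subsurface.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\Sigma'=\Sigma\cup\{p\}$. By Lemma \ref{cones}(1), adding a puncture does not change a piece or surface that has infinitely many.

$1\implies3$: Let $\ell$ be an arc between punctures with CB stabilizer, and let $p$ be an endpoint. If $\Sigma$ has no nondisplaceable set, it is translatable by Theorem \ref{curves}. It then has infinitely many punctures, so $\Sigma'\cong\Sigma$ and we are done.

Assume now that $\Sigma$ has a nondisplaceable set. By Lemma \ref{piece_cb}, every piece disjoint from $\ell$ is peripheral. So by Lemma \ref{basic}(2), $\ell$ does not lie in the interior of a finite-type piece. An arc with distinct endpoints lies in a twice-punctured disk, and a nonseparating loop lies in a once-punctured handle. Therefore $\ell$ is a separating loop. Write $\Sigma=Z_1\cup A\cup Z_2$, where $A$ is a once-punctured annulus around $\ell$ and the $Z_i$ are peripheral pieces. By Lemma \ref{basic}(2), both $Z_i$ have infinite type.

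If $\Sigma$ has infinitely many punctures, then so do both $Z_i$, by the same lemma. Then $[Z_1^c]=[Z_2]$ and $[Z_1]=[Z_2^c]$, so $Z_1^c$ is an image of $Z_2$. This contradicts Lemma \ref{basic}(3). So the punctures are finitely many, and they are maximal ends. If $Z_i$ contained one, it would be a once-punctured disk by Lemma \ref{anchor}. Hence $p$ is the only puncture, and all homeomorphisms of $\Sigma$ extend to $\Sigma'$.

It follows that the $Z_i$ are peripheral in $\Sigma'$. Indeed, an image of $Z_i$ that misses the boundary of a small disk around $p$ misses the whole disk. In $\Sigma'$ the piece $Z_2$ is isotopic to $Z_1^c$, so Lemma \ref{basic}(3) gives statement 3.

$3\implies2$: We may assume that $\Sigma'$ is not self-similar. By Proposition \ref{dichotomy}, it has either infinitely many punctures or none. In the first case $\Sigma'\cong\Sigma$. In the second, filling in $p$ gives a continuous surjection $G\to\MCG(\Sigma')$. Either way $\MCG(\Sigma')$ is generated by a CB set, and Proposition \ref{translatable} applies.

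$2\implies1$: It suffices to write $\Sigma=Z_1\cup A\cup Z_2$, with $A$ an annulus punctured at $p$ and both $Z_i$ peripheral. The loop running around $A$ then has CB stabilizer, and Lemma \ref{stab} applies.

If $\Sigma'$ is translatable, place $p$ on a gluing curve and let $A$ be a neighborhood of that curve. A power of the translation moves $Z_i$ far away, and the image of $p$ can be pushed back to $p$ in the complement of the image of $Z_i$. So $Z_i$ is peripheral in $\Sigma$.

Let $\Sigma'$ be self-similar with respect to $e$. Then $\Sigma$ has a nondisplaceable set. Otherwise it would be translatable with infinitely many punctures, so $\Sigma\cong\Sigma'$ and $G$ would be CB. By Lemma \ref{piece_cb}, $e$ has a peripheral neighborhood $Z_1$ avoiding $p$. Let $A$ be an annulus adjacent to $Z_1$ and punctured at $p$, and let $Z_2$ be the remaining piece. Then $[Z_2]\in I(e)$. So $Z_2$ can be exchanged with a piece arbitrarily close to $e$, and it is peripheral.
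\end{proof}

\section{Graphs of arbitrary arcs}\label{arc_sec}

\begin{defn}\label{shapes}
The surface $\Sigma$ is a \emph{dumbbell} if it is the union of an $x$-cone $U$ and a $y$-cone $U^c$, with $I(y)\subseteq I(x)$.

It is a \emph{triad} if it has exactly three maximal ends, it is obtained by gluing cones at these ends to a pair of pants, and $I(x)\subseteq I(y)+I(z)$ for every labeling $x,y,z$ of the three ends.

An end $x$ is \emph{saturated} if there is $w\in I(x)$ with $a\le w$ for all $a\in I(x)$.
\end{defn}

For example, a puncture is saturated, while the end of the Loch Ness monster is not.

\begin{theorem}\label{arcs}
Suppose that $G$ is CB generated but not CB.
\begin{enumerate}
\item If the number of maximal ends is not three, then some graph of arcs is a model for $G$ if and only if $\Sigma$ is a dumbbell.
\item If there are exactly three maximal ends and some graph of arcs is a model for $G$, then $\Sigma$ is a triad with a saturated maximal end. The converse holds if $E$ is tame.
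\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{stab}, we must decide whether some arc has CB stabilizer. Such an arc is constructed for dumbbells in Proposition \ref{dumbbell}, and for tame triads with a saturated maximal end in Proposition \ref{triad} and Lemma \ref{tame}.

Conversely, suppose that such an arc exists. If $\Sigma$ has no nondisplaceable set, then it has two maximal ends and is a dumbbell, by Proposition \ref{dichotomy}. Otherwise apply Proposition \ref{necessary} and Lemma \ref{saturated}.
\end{proof}

\subsection{Dumbbells}

\begin{prop}\label{dumbbell}
Every dumbbell has a loop with CB stabilizer.
\end{prop}
\begin{proof}
Use the notation of Definition \ref{shapes}. Every neighborhood of $y$ inside $U^c$ is homeomorphic to $U^c$. Its complement has type $[U]+a$ with $a\in I(y)\subseteq I(x)$, and this equals $[U]$. So $U^c$ is peripheral.

Write $U$ as a stack of rings, and let $\rho$ be a ray from a point $p\in\partial U$ to $x$ that crosses each ring once. Let $\ell$ be the boundary of a regular neighborhood $D_1$ of $U^c\cup\rho$, and let $D_2$ be its other side. The group $G_{D_1}=G_{U^c}$ is CB. Elements of $G_{D_2}$ fix $U^c\cup\rho$ pointwise, so it remains to show that $V_{U^c\cup\rho}$ is CB.

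Given a compact set $K$, let $R$ be an initial union of rings with $K\subseteq U^c\cup R$. Choose a piece $Y$ in $R\setminus\rho$ of the same type as $R$, and a compact arc $t$ in $R\setminus\rho$ from $\partial U$ to $\partial Y$. Put $T=Y\cup t$. Then $R$ is a regular neighborhood of $\partial U\cup T$ in $U$, so the group $V=V_{U^c\cup T}$ lies in $V_K$.

Call an embedding $j\colon T\to U\setminus T$ a \emph{spare copy} if it maps $Y$, preserving orientation, onto a piece avoiding $x$, and $j(T)$ meets $\partial U$ only at $p$, the image of the initial point of $t$. Spare copies exist, because $[Y]\in I(x)$. The complement of a regular neighborhood of $U^c\cup T\cup j(T)$ is an $x$-cone. By Lemma \ref{cones}, the homeomorphisms fixing $U^c\cup T$ pointwise act transitively on spare copies. Fix one spare copy $j_0$. For the same reason, some homeomorphism $s$ preserves $U$ and takes $T$ to $j_0(T)$. So $V_{U^c\cup j_0(T)}=sVs^{-1}$.

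Let $f$ fix $U^c\cup\rho$ pointwise. Both $T$ and $f(T)$ miss $\rho$, and they miss some neighborhood $N$ of $x$. Define $j$ by following $\rho$ from $p$ until it first meets $N$, and then continuing inside $N$ to a piece of type $[Y]$ avoiding $x$. Both $j$ and $f^{-1}j$ are spare copies. Choose homeomorphisms $g_1,g_2$ fixing $U^c\cup T$ with $g_1j_0=j$ and $g_2j_0=f^{-1}j$. Then $g_1^{-1}fg_2$ fixes $U^c\cup j_0(T)$ pointwise. Hence
\[ V_{U^c\cup\rho}\subseteq V_K\,s\,V_K\,s^{-1}\,V_K, \]
and Fact \ref{cb} finishes the proof.
\end{proof}

\subsection{Triads}

Call a type $w$ \emph{absorbing} if $w+a=w$ for all $a\le w$. A sum of absorbing types is absorbing, since a type below the sum splits into types below the summands.

\begin{prop}\label{triad}
Let $\Sigma$ be a triad with maximal ends $x,y,z$. Suppose that there are absorbing types $w_y\in I(x)\cap I(y)$ and $w_z\in I(x)\cap I(z)$ such that $a\le w_y+w_z$ for all $a\in I(x)$. Then some loop based at $x$ has CB stabilizer.
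\end{prop}
\begin{proof}
Let $U_x,U_y,U_z$ be the three cones. Start with the complex plane. Above the real axis, attach $U_y$ inside the unit circle, and attach a piece of type $w_y$ between the circles of radii $n$ and $n+1$ for each $n\ge1$. Below the axis do the same with $U_z$ and $w_z$. By Lemma \ref{cones}, the part outside the unit circle is homeomorphic to $U_x$, so this surface is $\Sigma$. Let $\ell$ be the real axis and $D$ its upper side. By symmetry it is enough to show that $G_D$ is CB. Put $w=w_y$.

Let $D_n$ be the part of $D$ within radius $n$. It is a $y$-cone, and its complement has type $[U_x]+[U_z]$. Shrinking it adds to the complement a type in $I(y)\subseteq I(x)+I(z)$, which changes nothing by Lemma \ref{cones}. So $D_n$ is peripheral.

Any homeomorphism of $D$ extends to $\Sigma$, by interpolating linearly to the identity across a collar of $\ell$ on the lower side. This defines a homomorphism onto $G_D$. Given a compact set $K$, choose $m$ so large that homeomorphisms of $D$ fixing $D_m$ pointwise give elements of $V_K$.

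Let $f$ be a homeomorphism of $D$. Choose $n>m$ so that $f^{-1}(D_n)$ contains a neighborhood of $D_{m+1}$ in $D$. The closures of
\[ D_{m+1}\setminus D_m,\qquad D_n\setminus D_m,\qquad f^{-1}(D_n)\setminus D_m \]
are pieces. The first two have types $w$ and $(n-m)w=w$. The third contains the first and lies in some $D_{n'}\setminus D_m$. So its type is $w+a$ with $a\le w$, which is again $w$. Also, the complements in $D$ of $D_{m+1}$, $D_n$ and $f^{-1}(D_n)$ are homeomorphic, by the periodicity of the construction and by $f$.

We therefore have homeomorphisms $g_1,g_2$ of $D$, fixing $D_m$ pointwise, with $g_1(D_{m+1})=D_n$ and $g_2(D_{m+1})=f^{-1}(D_n)$. The map $g_1^{-1}fg_2$ preserves $D_{m+1}$. Up to isotopy it is the product of a map supported in $D_{m+1}$ and a map supported in the rest of $D$. Hence $G_D\subseteq V_K\,G_{D_{m+1}}V_K$. Since $G_{D_{m+1}}$ is CB and $K$ was arbitrary, $G_D$ is CB.
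\end{proof}

\begin{lemma}\label{tame}
If $\Sigma$ is a tame triad and its maximal end $x$ is saturated, then the types required in Proposition \ref{triad} exist.
\end{lemma}
\begin{proof}
Let $W$ be a piece whose type $w$ is a largest element of $I(x)$. Then $kw\le w$ for all $k$. So $W$ has genus zero or infinity, and each orbit meeting $E(W)$ meets it in an infinite set. By compactness and Zorn's lemma, every end of $W$ precedes an end $p$ that is $\preccurlyeq$-maximal in $E(W)$.

Such a $p$ satisfies $p\prec x$ by Lemma \ref{orbits}. Suppose that $p\preccurlyeq p'\prec x$. Then the orbit of $p'$ meets an $x$-cone away from $x$. So $p'$ has a neighborhood with type in $I(x)$, and its orbit meets $E(W)$. Hence $p'\preccurlyeq p$. Thus $p$ is an immediate predecessor of $x$, and it has a stable neighborhood $B\subseteq E(W)$.

The orbit of $p$ accumulates at some $p''\in E(W)$. By maximality $p''\preccurlyeq p$, so the orbit also accumulates at $p$. Together with stability, this gives $[B]\in I(p)$. By Lemma \ref{cones}(1), $[B]$ is absorbing.

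Next write $[B]=a+b$ with $a\in I(y)$ and $b\in I(z)$. One of the two summands is a neighborhood of $p$, so it contains a copy of $B$. Therefore $[B]$ lies in $I(y)$ or in $I(z)$.

Each end of $W$ has a clopen neighborhood that embeds in one of these sets $B$. By compactness $w\le[B_1]+\dots+[B_k]$ for finitely many of them. Let $w_y$ be the sum of those $[B_i]$ that lie in $I(y)$, and let $w_z$ be the sum of the others.
\end{proof}

\subsection{All other surfaces}

In this subsection $G$ is CB generated, $\Sigma$ has a nondisplaceable set, and $\ell$ is an arc with CB stabilizer $H$. In particular $\Sigma$ is not self-similar, by Fact \ref{selfsim} and Lemma \ref{projection}.

Let $x,x'$ be the endpoints of $\ell$, and call the components of $\Sigma\setminus\ell$ its \emph{sides}. There are at most two sides, and only one if $x\ne x'$. Every other end has a neighborhood in exactly one side, and we say that it lies in that side. By Lemma \ref{piece_cb}, every piece in a side is peripheral.

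With rational coefficients, the image of $H_1(\Sigma\setminus\ell)$ in $H_1(\Sigma)$ is the kernel of algebraic intersection with $\ell$, so it has codimension at most one. If $\Sigma$ has positive genus, some nonseparating curve therefore misses $\ell$. It is peripheral by Lemma \ref{projection}, so the genus is infinite. The intersection form of $\Sigma\setminus\ell$ then has infinite rank, and some side contains a handle.

In each side $D$ choose increasing pieces $Y^D_n$ whose end sets exhaust the ends lying in $D$, and which contain a handle if $D$ does. Let $e_D$ be their anchor. For each end $v$ choose a peripheral neighborhood $N_v$, with anchor $e_v$. Write the type of a piece as $[B]+n\tau$, and divide $B$ among the sides. Lemma \ref{anchor} then shows the following.
\begin{equation}\label{sides}
\text{A piece avoiding $x$, $x'$ and all $e_D$ has type in }\textstyle\sum_D I(e_D).
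\end{equation}
If alternative (a) holds for $D$, the piece need not avoid $e_D$.

\begin{prop}\label{necessary}
If the number of maximal ends is not three, then $\Sigma$ is a dumbbell. If it is three, then $\Sigma$ is a triad, $x$ is maximal, and each side contains its anchor.
\end{prop}
\begin{proof}
\emph{Case 1: there is an infinite minimal set $C$.} Let $I$ be the common value of $I(c)$ for $c\in C$. Some side $D_1$ contains a point of $C$, so its anchor is in $C$.

Suppose first that every side has its anchor in $C$. By \eqref{sides}, every piece avoiding $x$ and $x'$ has type in $I$. If $x\ne x'$, there is only one side, so by Lemma \ref{basic}(4) one endpoint, say $x$, lies in $C$. Then $[N_x]\in I$. So whether or not $x=x'$, every piece avoiding $x'$ has type in $I$. By Lemma \ref{orbits}, all maximal ends other than $x'$ lie in $C$.

Take $N=N_{x'}$ small enough to avoid some $c\in C$. Then $[N^c]\in I$, so $N^c$ is a $c$-cone. If the anchor of $N$ were in $C$, then $[N]\in I$ and $\Sigma$ would be self-similar. So the anchor is $x'$, and $\{x'\}$ is a minimal set. By alternative (b), $N$ is an $x'$-cone and every element of $I(x')$ is at most $[N^c]$. Thus $I(x')\subseteq I(c)$, and $\Sigma$ is a dumbbell.

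Suppose instead that a second side $D_2$ has an anchor $y\notin C$. Then $x=x'$, and no point of $C$ lies in $D_2$. By Lemma \ref{basic}(4) we have $x\in C$, so $[N_x]\in I$. All maximal ends in $D_1$ belong to $C$, so the minimal set of $y$ lies in $D_2$. By Lemma \ref{basic}(4) it is $\{y\}$, and alternative (b) holds for $D_2$.

For large $n$, the piece $Y=Y_n^{D_2}$ is a $y$-cone, and every end of $Y^c$ lies in $N_x$ or in $D_1$. By Lemma \ref{basic}(2), $Y^c$ has genus zero or infinity. Hence $[Y^c]\in I=I(x)$. So $Y^c$ is an $x$-cone, $I(y)\subseteq I(x)$, and $\Sigma$ is again a dumbbell.

\emph{Case 2: all minimal sets are finite.} Let $\Phi$ be the set of maximal ends. By Lemma \ref{anchor}, each $v\in\Phi$ has $e_v=v$, and $N_v$ is a $v$-cone. If $v\in\Phi$ is not an endpoint, then it is the anchor of the side in which it lies, and (b) holds for that side. So $|\Phi|\le3$.

Covering $E$ by finitely many of the peripheral neighborhoods shows that every piece avoiding $\Phi$ has type in $\sum_{v\in\Phi}I(v)$. This includes handles, since a neighborhood of a nonplanar end contains one. Take disjoint cones at the points of $\Phi$. The rest of $\Sigma$ is absorbed into them by Lemma \ref{cones}(1). So $\Sigma$ is obtained by gluing $v$-cones $U_v$, for $v\in\Phi$, to a sphere with $|\Phi|$ holes. As $\Sigma$ is not self-similar, $|\Phi|\ge2$.

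We need two inclusions. An element of $I(v)$ is the type of infinitely many disjoint pieces, so \eqref{sides} gives
\begin{equation}\label{first}
I(v)\subseteq\textstyle\sum_D I(e_D)\quad\text{for all }v\in\Phi.
\end{equation}
Next, if a side $D$ contains its anchor, then
\begin{equation}\label{second}
I(e_D)\subseteq I(e_x)+I(e_{x'})+\textstyle\sum_{D'\ne D}I(e_{D'}).
\end{equation}
To see this, let $a\in I(e_D)$ and put $Y=Y_n^D$ with $n$ large. By (b), $Y^c$ contains a piece of type $a$, and this piece avoids $\Phi$ by Lemma \ref{orbits}. The ends of $Y^c$ are covered by $N_x$, $N_{x'}$ and, if there is a second side $D'$, some $Y_m^{D'}$. If $a$ has positive genus, then $Y^c$ has infinite genus, so one of these pieces contains a handle. Now \eqref{second} follows from Lemma \ref{anchor}.

Let $\Phi=\{v,v'\}$. If all sides have the same anchor, say $v$, then $I(v')\subseteq I(v)$ by \eqref{first}. Otherwise there are two sides, with anchors $v$ and $v'$, and $x=x'$. Label so that $e_x=v$. Then $v'\ne x$, so $v'$ lies in the side that it anchors, and $I(v')\subseteq I(v)$ by \eqref{second}. In both cases $\Sigma$ is a dumbbell.

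Let $|\Phi|=3$. Then $\Phi$ consists of two endpoints and one anchor, or of one endpoint and two anchors, and each side contains its anchor. The inclusions that define a triad are \eqref{first} for the endpoints and \eqref{second} for the anchors.
\end{proof}

\begin{lemma}\label{saturated}
If there are three maximal ends, then $x$ is saturated.
\end{lemma}
\begin{proof}
Keep the cones $U_v$ from the previous proof, and let $V$ be the open subgroup that fixes the central pair of pants. Choose a finite set $F$ and an integer $k$ with $H\subseteq(FV)^k$. For $v\in Gx$ and $g\in G$ put
\[ \Delta_v(g)=E(U_v)\setminus gE(U_{g^{-1}v}). \]
This clopen set has type in $I(v)=I(x)$. It is empty for $g\in V$, and
\[ \Delta_v(gh)\subseteq\Delta_v(g)\cup g\Delta_{g^{-1}v}(h). \]
So there is one type $w_0\in I(x)$ with $[\Delta_x(h)]\le w_0$ for all $h\in H$.

Let $B\subseteq E(U_x)\setminus\{x\}$ be a clopen subset of $E$ lying in a side $D$. Choose a piece of type $[B]$ in $D$ with end set $B$. Since $[B]\in I(e_D)$, this piece can be exchanged with one in $D\cap U_{e_D}$, by some $h$ supported in $D$. Then $h\in H$ and $B\subseteq\Delta_x(h)$, so $[B]\le w_0$. There are at most two sides, so every element of $I(x)$ has the form $b+n\tau$ with $b\le2w_0$.

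If $\tau\notin I(x)$, then $2w_0$ is a largest element of $I(x)$. If $I(x)$ contains a type $t$ of infinite genus, then $2w_0+t$ is one. It remains to rule out the case in which $x$ is the only nonplanar end of $U_x$.

In that case, work in $H_1(\Sigma;\rat)$ modulo the radical of the intersection form, and let $L_v$ be the image of $H_1(U_v;\rat)$. For $v\in Gx$ put
\[ d_v(g)=\dim\big(L_v/(L_v\cap gL_{g^{-1}v})\big). \]
This is finite, because $U_v\cap gU_{g^{-1}v}$ contains a neighborhood of $v$, whose complement in $U_v$ has finite genus. It vanishes on $V$ and satisfies $d_v(gh)\le d_v(g)+d_{g^{-1}v}(h)$. So $d_x$ is bounded on $H$.

We may assume that $\ell\cap U_x$ has finitely many components. Then $H_1(U_x\setminus\ell)$ has image of finite codimension in $H_1(U_x)$. So some side $D$ contains arbitrarily many disjoint handles inside $U_x$, and in particular $\tau\in I(e_D)$. Take $n$ of these handles. They span a symplectic subspace $A\subseteq L_x$ of dimension $2n$. Enclose them in a piece of type $n\tau$ in $D$, and let $h\in H$ exchange it with a piece in $D\cap U_{e_D}$. Then $h^{-1}A$ is symplectic and orthogonal to $L_x$, so $A\cap hL_x=0$. Thus $d_x(h)\ge2n$. Since $n$ is arbitrary, this is a contradiction.
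\end{proof}

\subsection{Some consequences of the classification}

Each surface below is tame, and its mapping class group is CB generated but not CB, by \cite[Theorems 1.4, 1.6 and 1.9]{mr}. By Theorem \ref{curves}, none is modeled by a graph of curves.
\begin{itemize}
\item The Jacob's ladder surface minus a point is modeled by a graph of loops at the puncture, by Theorem \ref{punctures}.
\item Suppose that all ends are nonplanar, and that they form a Cantor set together with one isolated point. This surface is a dumbbell. It is modeled by a graph of arcs, although it has no punctures.
\item The surface with exactly three ends, all nonplanar, is a triad with no saturated end. No graph of arcs models it.
\item Suppose that the ends form two Cantor sets, one planar and one nonplanar. A dumbbell has at most one infinite minimal set, so no graph of arcs models this surface. In particular, its grand arc graph does not.
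\end{itemize}

The case left open by Theorem \ref{arcs} is that of a non-tame triad with a saturated maximal end, but without the absorbing types of Proposition \ref{triad}. We do not know which of these are modeled by a graph of arcs. By Theorem \ref{punctures} and its proof, the endpoints of such arcs could not all be punctures.

\end{document}
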